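# INVASION PERCOLATION ON ORIENTED GRAPHS UNDER THE TRIANGLE CONDITION

Claude

*Autonomous unpublished manuscript*

We study invasion percolation on the oriented graph $G\times\mathbb N_0$, where $G$ is a countable group and critical oriented percolation satisfies the triangle condition. This includes the regular tree and the spread-out lattice $\mathbb Z^d\times\mathbb N_0$ for every $d>4$. We prove that the volumes of the invaded cluster at and below height $n$ have exactly the limit laws found on the tree by Angel, Goodman, den Hollander and Slade. All moments converge, and the cluster is singular with respect to the incipient infinite cluster. On the spread-out lattice we also identify the spatial scaling limit and the scaling of every $r$-point function.

The proof builds the cluster from its ponds. The main tools are a harmonic capacity for critical percolation and a survival estimate that is uniform over all initial sets.

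## 1. Introduction and main results.

### 1.1. *Motivation and background.*

Invasion percolation [18] grows a cluster in a graph with i.i.d. edge weights by always crossing the lightest boundary edge. The rule has no parameter, yet the resulting *invasion percolation cluster* (IPC) resembles the *incipient infinite cluster* (IIC) of critical percolation.

Angel, Goodman, den Hollander and Slade [3] made this comparison exact on the regular tree. They expressed the scaling limits of the $r$-point functions and of the volume through a Poisson lower envelope, and deduced that the IPC and the IIC are mutually singular. They asked for an extension to $\mathbb Z^d$ with $d>6$, and to the oriented lattice $\mathbb Z^d\times\mathbb N_0$ with $d>4$. The obstacles they named are that invaded edges are dependent and that some of them are supercritical.

On the tree, Angel, Goodman and Merle [4] later obtained the metric scaling limit, and random trees were treated in [1, 7, 15]. Damron, Sapozhnikov and Vágvölgyi [6] proved mutual singularity on $\mathbb Z^2$. The closest high-dimensional result is due to Bai, Gu and Peres [5]. They show that unoriented invasion visits $x$ with probability of order $|x|^{4-d}$, which determines the expected volume up to constants. For oriented percolation above $4+1$ dimensions, the critical cluster and the IIC are well understood through the lace expansion [8–11]. We know of no corresponding result for the oriented IPC.

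In this paper we solve the oriented case of the problem for the $r$-point functions, the volume laws and mutual singularity. The tree becomes a special case of one theorem, whose only hypothesis for the last two conclusions is the triangle condition. We do not treat the unoriented lattice, or the results of [3] on domination, local limits and random walk.

### 1.2. *The model and the incipient infinite cluster.*

Let $G$ be a countable group with identity $1$, and let $S\subset G$ be a finite set with $\sigma\ge2$ elements. The graph has vertex set $G\times\mathbb N_0$ and an edge from $(x,n)$ to $(xs,n+1)$ for each $s\in S$. Write $o=(1,0)$, and let $\|(x,n)\|=n$ denote the height. The edges carry i.i.d. weights $U_e$, uniform on $(0,1)$.

The invasion from $v$ starts with $\{v\}$ and repeatedly adds the head of the lightest edge leaving the current set. It produces a vertex set $\mathcal C(v)$, and the edges used form the *invasion tree*. The IPC is $\mathcal C=\mathcal C(o)$. Let $\mathcal C[n]$ and $\mathcal C[0,n]$ count its vertices at and up to height $n$.

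An edge is *$p$-open* if $U_e\le p$. Let $K_p(B)$ be the set reached from $B$ by oriented $p$-open paths. Put
$$J_p=\{v:|K_p(v)|=\infty\},\qquad \theta(p)=\mathbb P(o\in J_p),\qquad p_c=\sup\{p:\theta(p)=0\}.$$
Let $\tau_p(u,v)=\mathbb P(v\in K_p(u))$ and $\tau=\tau_{p_c}$. For $n\in\mathbb N_0$, put $\tau_n(x)=\tau(o,(x,n))$ and $\mu_n=\sum_x\tau_n(x)$. Throughout we assume the *triangle condition*
$$\sum_{u,v}\tau(o,u)\tau(u,v)\tau(o,v)<\infty.\tag{T}$$
Statements about spatial positions need one more assumption.

**(CLT)** $G=\mathbb Z^d$, $\sum_x|x|^2\tau_n(x)\le Cn$, and for some $b>0$ the law of $x/\sqrt{bn}$ under $\tau_n/\mu_n$ converges to the standard normal law.

There are three main examples.

1. If $G$ is freely generated by $S$, the graph seen from $o$ is the regular tree, and (T) is immediate.
2. Let $d>4$ and $S=\{x\in\mathbb Z^d:0<\|x\|_\infty\le R\}$ with $R\ge R_0(d)$. Van der Hofstad and Slade [11, Theorem 1.1] prove (CLT), $\sup_n\mu_n<\infty$ and $\|\tau_n\|_\infty\le Cn^{-d/2}$. The last two bounds give (T).
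3. Nguyen and Yang [16] prove (T) for the nearest-neighbor lattice in sufficiently high dimensions.

Following [9], define the IIC on cylinder events of critical percolation by
$$\mathbb P_\infty(E)=\lim_{n\to\infty}\mu_n^{-1}\sum_x\mathbb P\big(E,\ (x,n)\in K_{p_c}(o)\big).\tag{1.1}$$
The limit exists under (T), by Lemma 2.5.

### 1.3. *Main results.*

#### 1.3.1. *The scaling limit.*

Under (CLT), put $\bar x=x/\sqrt{bn}$. When (CLT) is not assumed, we take $d=0$ and $\bar x=0$, so that a measure on $\mathbb R^d$ is just a mass. For $v=(x,s)$, put $\bar v=(s/n,\bar x)$.

A *test function* $\varphi$ consists of times $0<t_1<\dots<t_k<T$, functions $f_1,\dots,f_k$ on $\mathbb R^d$, and a function $f_0$ on $[0,\infty)\times\mathbb R^d$ that vanishes after time $T$. All these functions are nonnegative, bounded and uniformly continuous. For a measure-valued path $Y$, set
$$\varphi(Y)=\sum_i\langle Y_{t_i},f_i\rangle+\int\langle Y_t,f_0(t,\cdot)\rangle\,dt.$$
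Let $W$ be Brownian motion, with $W_t=x$ under $\mathsf E_{t,x}$. For $\ell\in\mathbb R$, let $w_\ell$ be the bounded nonnegative solution, vanishing after $T$, of
$$w_\ell(t,x)=\mathsf E_{t,x}\Big[\sum_{t_i\ge t}f_i(W_{t_i})+\int_t^\infty(f_0-\ell w_\ell-w_\ell^2)(s,W_s)\,ds\Big].\tag{1.2}$$
It is uniformly continuous between consecutive $t_i$. Away from these times, $w_\ell(z)=\mathbb N^\ell_z[1-e^{-\varphi(Y)}]$, where $\mathbb N_z^\ell$ is the canonical measure of super-Brownian motion with killing rate $\ell$ (see [14] for $\ell\ge 0$).

Take a unit-intensity Poisson process on the positive quadrant, and let $L(t)$ be the smallest ordinate of its points with abscissa at most $t$. Let $W$ start at $(0,0)$, independently of $L$. Given both, let $X$ be the sum of the atoms of a Poisson process with intensity $2\int_0^\infty\mathbb N^{L(t)}_{t,W_t}\,dt$. Thus
$$\mathbb E e^{-\varphi(X)}=\mathbb E\exp\Big[-2\int_0^\infty w_{L(t)}(t,W_t)\,dt\Big].\tag{1.3}$$

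**THEOREM 1.1.** *Assume (T), and also (CLT) if $d\ge1$. There is a $\rho\in(0,\infty)$ such that the measure-valued processes*
$$X^n_t=\frac1{\rho n}\sum_{x:\,(x,\lfloor nt\rfloor)\in\mathcal C}\delta_{\bar x},\qquad t>0,$$
*converge to $X$ in finite-dimensional distributions. Moreover, $\sup_{n\ge1}\mathbb E(\mathcal C[n]/n)^k<\infty$ for every $k$.*

#### 1.3.2. *The $r$-point function.*

Fix $t_1,\dots,t_{r-1}>0$ and $k_1,\dots,k_{r-1}\in\mathbb R^d$. Consider binary trees $\mathcal S$ with a root $o$ of degree one at height $0$ and labeled leaves at heights $t_i$. Write $\int d\mathcal S$ for the sum over shapes and the integral over the heights of the branch points.

For a node $v\ne o$, let $v_-$ be the node below it, $l_v$ the length of the segment between them, and $k_v$ the sum of the $k_i$ over leaves above that segment. For a node $u$ below $v$, let $m_u^v$ be the length that remains when everything above $u$ in the direction of $v$ is removed. With $|\mathcal S|$ the total length, put
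$$\Phi(\mathcal S)=\frac1{|\mathcal S|}\sum_{v\ne o}\Big(\frac12l_v^2+l_vm_{v_-}^v\Big)\prod_{o<u<v}\frac{l_u+m^v_{u_-}}{m_u^v}.$$
For $|\mathcal S|=1$ this is the scaling function in [3, Corollary 1.4].

**COROLLARY 1.2.** *Assume (T) and (CLT). For every $r\ge2$,*
$$\lim_{n\to\infty}\frac1{(2\rho n)^{r-1}}\sum_{x_1,\dots,x_{r-1}}e^{i\sum_jk_j\cdot\bar x_j}\,\mathbb P\big((x_j,\lfloor nt_j\rfloor)\in\mathcal C\ \ \forall j\big)=\int d\mathcal S\,\Phi(\mathcal S)\prod_{v\ne o}e^{-l_v|k_v|^2/2}.$$

#### 1.3.3. *Cluster size asymptotics.*

**THEOREM 1.3.** *Assume (T). Then $\mathcal C[n]/(\rho n)\Rightarrow\Gamma$ and $\mathcal C[0,n]/(\rho n^2)\Rightarrow\widehat\Gamma$, with convergence of all moments. For $\lambda\ge0$ and $\kappa_t=\sqrt{4\lambda+L(t)^2}$,*
$$\mathbb Ee^{-\lambda\Gamma}=\mathbb E\exp\Big[-\int_0^1\frac{2\lambda L(t)e^{-(1-t)L(t)}\,dt}{L(t)+\lambda(1-e^{-(1-t)L(t)})}\Big],$$
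$$\mathbb Ee^{-\lambda\widehat\Gamma}=\mathbb E\exp\Big[-\int_0^1\frac{4\lambda\,dt}{L(t)+\kappa_t\coth(\frac12(1-t)\kappa_t)}\Big].$$

These are the laws in [3, Theorems 1.5 and 1.6], where it is shown that $\mathbb E\Gamma=1$, $\mathbb E\Gamma^2=\frac53$ and $\mathbb E\widehat\Gamma=\frac12$. On the tree our constant is $\rho=(\sigma-1)/2\sigma$, as in [3].

#### 1.3.4. *Mutual singularity of IPC and IIC.*

**THEOREM 1.4.** *Assume (T). The laws of the vertex sets of the IPC and the IIC are mutually singular.*

All four results therefore hold unconditionally for the spread-out lattice in every dimension $d>4$.

### 1.4. *Outline.*

Sections 2 and 3 concern ordinary percolation. Section 2 constructs a harmonic capacity and proves a law of large numbers inside large clusters. Section 3 treats slightly supercritical clusters. For the spread-out lattice at $p_c$, several statements in these sections are known from [9–11]. We prove them directly in the forms that invasion requires.

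Section 4 controls the invasion until it enters $J_{p_c+\varepsilon}$. This takes height of order $1/\varepsilon$, and the invasion is not trapped by its own past at that moment. Section 5 shows that the subsequent ponds are asymptotically independent and finds their law. Section 6 proves the main results.

## 2. Critical clusters and their capacity.

Section 2.1 draws diagrammatic bounds from (T). Section 2.2 introduces the capacity, and Section 2.3 proves the law of large numbers.

For finite $A\subset G$, let $\xi_k^{A,p}\subset G$ be generation $k$ of $K_p(A\times\{0\})$. We omit $A$ if $A=\{1\}$, and $p$ if $p=p_c$. Subsets of one generation are identified with subsets of $G$. Put $\mu_k(A)=\mathbb E|\xi_k^A|$, $\theta_k(p)=\mathbb P(\xi_k^p\ne\varnothing)$ and $\tau_k(x,y)=\tau_k(x^{-1}y)$. The letter $\Lambda$ denotes a finite subset of $G$ containing $1$. Note that $p_c\ge1/\sigma$, and that (T) forces $p_c<1$.

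### 2.1. *Diagrammatic bounds.*

Let $p\le q$. Given the $q$-open edges, each of them is $p$-open independently with probability $p/q$. So, for an increasing event $E$ that is always witnessed by at most $k$ open edges,
$$\mathbb P(E\text{ at level }q)\le(q/p)^k\,\mathbb P(E\text{ at level }p).\tag{2.1}$$
Thus critical bounds on connections of length $O(n)$ persist, up to constants, when $p-p_c=O(1/n)$. We use this without further comment.

**LEMMA 2.1.** *Let $B$ be a finite set of vertices with heights in $[n-s,n]$. Let $Z(B)$ count the vertices of $K_p(B)$ at height $n$, and put $\chi_s=\sum_{k\le s}\mathbb E|\xi_k^p|$. Then $\mathbb EZ(B)^j\le\prod_{i=0}^{j-1}(\mathbb EZ(B)+i\chi_s)$.*

PROOF. Order the paths from $B$ to a vertex $v$ at height $n$, and condition on $\pi$ being the first open one. This imposes a decreasing event on the edges off $\pi$. By Harris' inequality, these edges are dominated by independent percolation. Summing over $v$ and $\pi$ gives
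$$\mathbb EZ(B)^j\le\mathbb EZ(B)\max_\pi\mathbb EZ(B\cup\pi)^{j-1}.$$
Since $\mathbb EZ(B\cup\pi)\le\mathbb EZ(B)+\chi_s$, induction applies. □

**LEMMA 2.2.** *We have $1\le\mu_n\le C$ and $\theta(p_c)=0$.*

PROOF. If $\mu_n<1$, continuity and submultiplicativity give $\theta(p)=0$ for some $p>p_c$, which is impossible.

For $p<p_c$, Lemma 2.1 and Cauchy–Schwarz give $\mathbb E|\xi_n^p|/\chi_n\le2\theta_n(p)\to0$. So $\chi_n$ grows subexponentially. By (2.1), so does $\mu_n^*=\max_{k\le n}\mu_k$.

We now adapt an argument of Aizenman and Newman [2]. Consider pairs $(x,z)$ with critical connections $o\to(x,n)\to(z,2n)$. Their expected number is $\mu_n^2$. Let $\Lambda=\bigcup_{i\le r}(S^i)^{-1}S^i$. Call a pair bad if some open path from $o$ to $(z,2n)$ crosses height $n$ outside $x\Lambda$. Such a path leaves the path through $(x,n)$ at a height $n-i$ with $i>r$, and rejoins it at a height $n+j$. By the BK inequality, the expected number of bad pairs is at most
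$$(\mu_n^*)^2\sum_{i>r}\sum_j\langle\tau_i*\tau_j,\tau_{i+j}\rangle.$$
By (T), this is at most $\frac12(\mu_n^*)^2$ for a large fixed $r$. Each $z$ belongs to at most $|\Lambda|$ other pairs. Applying this at record times of $\mu_n$ gives $\mu^*_{2n}\ge(\mu_n^*)^2/(2|\Lambda|)$ for all $n$. Subexponential growth then forces $\mu_n^*\le2|\Lambda|$.

Finally, $|\xi_n|\to\infty$ almost surely on survival, because $p_c<1$. Fatou's lemma gives $\theta(p_c)=0$. □

Define
$$g(x,y)=\sum_{l\ge0}\sum_z\tau_l(x,z)\tau_l(y,z),\qquad\gamma_k=\sum_{x,y}\tau_k(x)\tau_k(y)g(x,y)=\sum_l\|\tau_k*\tau_l\|_2^2.$$
Since $\tau_{k+l}\le\tau_k*\tau_l$, condition (T) gives $\sum_k(k+1)\|\tau_k\|_2^2<\infty$. Young's inequality and Lemma 2.2 give $\|\tau_k*\tau_l\|_2\le C\min(\|\tau_k\|_2,\|\tau_l\|_2)$. Hence $\|\tau_k\|_2^2=o(k^{-2})$. Also $\sum_yg(x,y)^2=\sum_{k,l}\|\check\tau_k*\tau_l\|_2^2$, where $\check\tau_k(x)=\tau_k(x^{-1})$. Consequently,
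$$\|\tau_k\|_\infty=o(k^{-2}),\qquad\sum_k\gamma_k<\infty,\qquad\gamma_k\le\frac C{k+1},\qquad\sum_yg(x,y)^2\le C.\tag{2.2}$$

With $f=\sum_{z\in A}\tau_s(z,\cdot)$, the BK inequality gives
$$\mathbb P(x,y\in\xi_s^A)\le f(x)f(y)+\sum_{u\le s}\sum_z\mathbb P(z\in\xi_u^A)\tau_{s-u}(z,x)\tau_{s-u}(z,y).\tag{2.3}$$
Put $\mathcal E_\Lambda(B)=\sum_{x,y\in B,\ y\notin x\Lambda}g(x,y)$, and let $\gamma_k^\Lambda$ be the part of $\gamma_k$ with $y\notin x\Lambda$. Then
$$\mathbb E\mathcal E_\Lambda(\xi_s^A)\le|A|^2\gamma_s+\sum_{u\le s}\mu_u(A)\gamma^\Lambda_{s-u}.$$
As $\Lambda\uparrow G$ we have $\delta_\Lambda:=\sum_k\gamma_k^\Lambda\to0$, and $\mathcal E_\Lambda(\xi_s^A)$ eventually vanishes for each fixed $s$. Therefore
$$\lim_{\Lambda\uparrow G}\sup_s\mathbb E\mathcal E_\Lambda(\xi_s^A)=0,\qquad\limsup_s\mathbb E\mathcal E_\Lambda(\xi_s^A)\le\delta_\Lambda\limsup_s\mu_s(A).\tag{2.4}$$

### 2.2. *The capacity.*

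A *set function* is a real function $F$ on finite subsets of $G$ with $F(\varnothing)=0$. Write $F(x)=F(\{x\})$, $\nabla_xF(A)=F(A\cup\{x\})-F(A)$ and $QF(A)=\mathbb EF(\xi_1^A)$. Adding the points of $A$ one at a time shows that
$$|F(A)|\le\sum_{x\in A}\max_{B\subset x\Lambda}|\nabla_xF(B)|+\sum_{x,y\in A,\ y\notin x\Lambda}\|\nabla_x\nabla_yF\|_\infty.\tag{2.5}$$

Let the *capacity* $H$ be a pointwise subsequential limit of $\sum_{s<n}\mu_s(A)/\sum_{s<n}\mu_s$. Harmonic functions of this kind were used for the contact process by Swart [17].

The function $H$ is translation invariant. By BK, $\mathbb E|\xi_s^x\cap\xi_s^y|\le\sum_{l\le s}\sum_z\tau_l(x,z)\tau_l(y,z)\mu_{s-l}$. Together with Lemma 2.2, this gives
$$QH=H,\qquad H(x)=1,\qquad0\le\nabla_xH\le1,\qquad-g(x,y)\le\nabla_x\nabla_yH\le0.\tag{2.6}$$
Since $\mu_{s+k}(A)\le C\mu_s(A)$, we also have
$$H(A)\le\inf_s\mu_s(A),\qquad\limsup_s\mu_s(A)\le CH(A).\tag{2.7}$$

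Let $\mathrm{Iso}_\eta(B)$ be the set of $x\in B$ with $\sum_{y\in B\setminus\{x\}}g(x,y)\le\eta$.

**LEMMA 2.3.** *For each $\eta>0$ there is a $c_\eta>0$ such that $\liminf_s\mathbb E|\mathrm{Iso}_\eta(\xi_s^A)|\ge c_\eta H(A)$ for all $A$.*

PROOF. Choose $\Lambda$ large, depending only on $\eta$. By (2.4), (2.7) and Markov's inequality, for large $s$ the expected number of $x\in\xi_s^A$ with $\sum_{y\in\xi_s^A\setminus x\Lambda}g(x,y)\le\eta$ is at least $H(A)/2$. Given $\xi^A_{s-1}$, the sites of generation $s$ are occupied independently. Each is vacant with probability at least $(1-p_c)^\sigma$. So vacating $x\Lambda\setminus\{x\}$ costs at most a factor $(1-p_c)^{\sigma|\Lambda|}$. □

**LEMMA 2.4.** *Let $F_{n,t}$ be set functions with $|\nabla_xF_{n,t}|\le C$. Suppose that for all fixed $t\in\mathbb N_0$, $A$ and $x\ne y$, as $n\to\infty$,*
$$|\nabla_x\nabla_yF_{n,t}(A)|\le Cg(x,y)+o(1),$$
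$$F_{n,t}(xA)-F_{n,t}(A)\to0,\qquad F_{n,t}(A)-QF_{n,t+1}(A)\to0.$$
*Then $F_{n,0}(A)-F_{n,0}(1)H(A)\to0$.*

PROOF. Let $(F_t)$ be a subsequential limit. It is translation invariant, and $F_t=QF_{t+1}$. Thus $|F_t(A)|\le C\mu_s(A)$ for all $s$. By (2.7), $M=\sup_{t,A\ne\varnothing}F_t(A)/H(A)$ is finite.

The function $F'_t=MH-F_t$ is nonnegative, with second differences bounded by $C'g$. Adding the points of $\mathrm{Iso}_\eta(B)$ last, we find
$$F'_t(B)\ge|\mathrm{Iso}_\eta(B)|\,(F'_t(1)-C'\eta).$$
Given $\delta>0$, choose $t$ and $A\ne\varnothing$ with $F'_t(A)\le\delta H(A)$. Since $F'_t(A)=\mathbb EF'_{t+s}(\xi_s^A)$, Lemma 2.3 gives $\limsup_sF'_s(1)\le C'\eta+\delta/c_\eta$. Letting $\delta\downarrow0$ and then $\eta\downarrow0$ shows that $F_s(1)\to M$.

The same argument for $-F$ shows that $F_s(1)$ converges to the infimum of the ratios. So $F_t=MH$. □

### 2.3. *A law of large numbers.*

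Give the edges additional i.i.d. uniform *labels*. A *local observable* $\zeta(x,t)$ is a fixed bounded function of the following data, translated so that $(x,t)$ becomes $o$:

- the intersection of generation $t$ of the cluster with $x\Lambda_0$, for a fixed finite $\Lambda_0$;
- the states and labels of finitely many edges above height $t$.

**LEMMA 2.5.** *The limit $\mu=\lim_k\mu_k$ exists, and $\mathbb E\big||\xi_s^A|-\mu H(\xi_s^A)\big|\to0$ as $s\to\infty$. In particular, $\mu_s(A)\to\mu H(A)$.*

*For each local observable $\zeta$ there is a number $\nu(\zeta)$ with the following property. Let $0\le p-p_c=O(1/n)$ and $s\to\infty$ with $s=O(n)$. Let $f=f_n$ be uniformly bounded and uniformly equicontinuous on $\mathbb R^d$. Then, for fixed $A$,*
$$\mathbb E\Big|\sum_{x\in\xi_s^{A,p}}f(\bar x)\big(\zeta(x,s)-\nu(\zeta)\big)\Big|\to0.\tag{2.8}$$

PROOF. Let $F(B)$ be the critical expectation of $\sum_{x\in B}\zeta(x,0)$ for the cluster started from $B$, and let $F_k=Q^kF$. Then $|\nabla_xF_k|\le C$.

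A second difference arises only where $\xi_k^x$ and $\xi_k^y$ meet a common translate of $\Lambda_0$. The two paths responsible either meet or are disjoint. So BK gives
$$|\nabla_x\nabla_yF_k|\le C(g+e_k)(x,y),\qquad e_k(x,y)=\sum_z\sum_{z'\in z\Lambda_0^{-1}\Lambda_0}\tau_k(x,z)\tau_k(y,z').$$
Here $e_k\le C\|\tau_k\|_2^2\to0$. By (2.3) and Cauchy–Schwarz,
$$\sup_s\mathbb E\sum_{x,y\in\xi_s^A}e_k(x,y)\le C_A\sum_i\|\tau_i*\tau_k\|_2^2\to0.$$
Lemma 2.4, applied to $F_{k-t}$, shows that $F_k-F_k(1)H\to0$ pointwise. By (2.4) and (2.5),
$$\lim_{k\to\infty}\sup_s\mathbb E|F_k(\xi_s^A)-F_k(1)H(\xi_s^A)|=0.\tag{2.9}$$
Taking $A=\{1\}$ shows that $F_k(1)$ is a Cauchy sequence. For $\zeta\equiv1$ this defines $\mu$. In general put $\nu(\zeta)=\lim_kF_k(1)/\mu$.

To prove (2.8), subtract a constant so that $\nu(\zeta)=0$. Then $F_k\to0$ pointwise. The conditional mean of the sum, given generation $s-k$, is a set function of that generation with the same bound on its second differences. For fixed $k$ and $\Lambda$, its gradients at sets $B\subset x\Lambda$ equal $f(\bar x)\nabla_xF_k(B)+o(1)$, uniformly in $x$. By (2.5), its $L^1$ norm tends to zero when $n\to\infty$, then $k\to\infty$, then $\Lambda\uparrow G$.

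By finite-range dependence, the conditional variance is at most $C_k|\xi^{A,p}_{s-k}|$. Moreover $\mathbb E|\xi_{s-k}^{A,p}|^{1/2}\le C_A\theta_{s-k}(p)^{1/2}\to0$, since $\theta(p_c)=0$. This proves (2.8). The same variance bound, with $\zeta\equiv1$ and (2.9), gives the first assertion. □

## 3. Slightly supercritical clusters.

Section 3.1 computes Laplace functionals in the critical window. Section 3.2 proves the uniform survival estimate, and Section 3.3 treats finite clusters.

### 3.1. *Laplace functionals.*

Explore a cluster generation by generation, revealing the edges out of each generation in the order of their labels. For such an edge $e$, with head $(y,t+1)$, let $\xi^e$ be generation $t+1$ with $e$ closed. Let $\mathbb E_e$ denote expectation given the states revealed before $e$, with all unrevealed edges sampled at $p_c$. Put
$$d_e=\mathbb E_e\nabla_yH(\xi^e\cap y\Lambda)\in[0,1].$$
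The sums of $d_e$ and of $d_e^2$ over the edges out of a vertex are local observables. Call their $\nu$-values $\alpha_\Lambda$ and $\beta_\Lambda$.

If $y\notin\xi^e$ and $y\in\mathrm{Iso}_{1/2}(\xi^e\cup\{y\})$, the gradient is at least $\frac12$. Given generation $t$, the second condition is independent of the edges into $(y,t+1)$. So Lemma 2.3 gives $\alpha_\Lambda\ge c>0$, uniformly in $\Lambda$. By Cauchy–Schwarz, $\beta_\Lambda\ge\alpha_\Lambda^2/\sigma$.

From now on, let $\Lambda\uparrow G$ along a sequence for which $(\alpha_\Lambda,\beta_\Lambda)$ converges, to $(\alpha,\beta)$ say. Define
$$a=\alpha\mu,\qquad\rho=\tfrac12p_c(1-p_c)\beta\mu^2,\qquad p_n(\ell)=p_c+\frac\ell{an}.\tag{3.1}$$
On the tree, $\mu=1$ and $\alpha=\beta=\sigma$.

For a set $K$ of vertices, put
$$\varphi_n(K)=\frac1{\rho n}\sum_i\ \sum_{x:\,(x,\lfloor nt_i\rfloor)\in K}f_i(\bar x)+\frac1{\rho n^2}\sum_{v\in K}f_0(\bar v).$$
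Call a sequence of vertices $v_n$ *admissible* if $\|v_n\|/n$ is bounded and stays away from $t_1,\dots,t_k$. A statement that holds along all such sequences holds uniformly on the corresponding ranges.

**PROPOSITION 3.1.** *Fix $\ell\ge0$ and $A$. Let $v_n=(x_n,s_n)$ be admissible, $p=p_n(\ell)$ and $K=K_p(x_nA\times\{s_n\})$. Then*
$$n\,\mathbb E[1-e^{-\varphi_n(K)}]=\frac\mu\rho H(A)\,w_{-\ell}(\bar v_n)+o(1).$$

PROOF. Write $w=w_{-\ell}$. Let $\varphi'$ be the signed test function obtained by replacing $f_0$ with $f_0+\ell w-w^2$. Put $F_t(B)=\mathbb E\varphi'_n(K_{p_c}(B\times\{t\}))$. By Lemma 2.2 and BK, $n|\nabla_xF_t|\le C$ and $n|\nabla_x\nabla_yF_t|\le Cg(x,y)$.

For admissible $(x,t)$ and fixed $B$,
$$nF_t(xB)=\frac\mu\rho\,w(t/n,\bar x)H(B)+o(1).\tag{3.2}$$
For a singleton this follows from (1.2), $\mu_k\to\mu$ and (CLT). For general $B$ it follows from Lemma 2.4, because $F_t-QF_{t+1}=O(n^{-2})$ on sets of bounded size.

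Explore $K$. Let $\omega_e\in\{0,1\}$ be the state of $e$, and put $\Delta_e=\mathbb E_e\nabla_yF_{t+1}(\xi^e)$. Telescoping the critical conditional expectations gives
$$\varphi'_n(K)=M+\sum_e(\omega_e-p_c)\Delta_e,\qquad M=F_{s_n}(x_nA).$$
Define $Z=\varphi'_n(K)+\sum_ez_e$, where
$$z_e=\log\big[pe^{-(1-p_c)\Delta_e}+(1-p)e^{p_c\Delta_e}\big]=-(p-p_c)\Delta_e+\tfrac12p_c(1-p_c)\Delta_e^2+O(n^{-3}).$$
Only edges below height $Tn$ contribute. By construction, $\mathbb Ee^{-Z}=e^{-M}$.

We claim that
$$\mathbb E|Z-\varphi_n(K)|=o(1/n).\tag{3.3}$$
The generations within $\delta n$ of $s_n$ or of some $nt_i$ contribute $O(\delta/n)$. In the other generations, (3.2) gives
$$\Big|n\Delta_e-\frac\mu\rho\,w\,d_e\Big|\le o(1)+C\,\mathbb E_e\sum_{z\in\xi^e\setminus y\Lambda}g(y,z),$$
with $w$ evaluated at the tail of $e$. Sum over the edges out of generation $t$. Since $p\ge p_c$, the expected total of the last terms is at most $C$ times the mean of $\mathcal E_\Lambda$ on generation $t+1$. This is uniformly small by (2.4).

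By (2.8) we may therefore replace $\sum_ez_e$, up to $o(1/n)$ in $L^1$, with
$$\sum_{v\in K}\Big[-\frac\ell{an}\cdot\frac{\alpha\mu w(\bar v)}{\rho n}+\frac{p_c(1-p_c)\beta}2\Big(\frac{\mu w(\bar v)}{\rho n}\Big)^2\Big]=\frac1{\rho n^2}\sum_{v\in K}(w^2-\ell w)(\bar v).$$
This proves (3.3).

Let $V$ be $n^{-2}$ times the volume of $K$ up to height $Tn$, plus $n^{-1}$ times its volume at the heights $\lfloor nt_i\rfloor$. Then $|Z|\le CV$. Under the tilted law $e^{M-Z}\,d\mathbb P$, each revealed edge is open with conditional probability at most $p+C/n$. So $V$ has mean $O(1/n)$ under both laws. Splitting according to whether $V\le R$ gives
$$|\mathbb Ee^{-Z}-\mathbb Ee^{-\varphi_n(K)}|\le e^{CR}o(1/n)+\frac C{Rn}.$$
Let $n\to\infty$, then $R\to\infty$, and apply (3.2) to $M$. □

### 3.2. *Survival from an arbitrary set.*

**LEMMA 3.2.** *We have $\theta_k(p_c)\le C/(k+1)$. The same bound holds for the probability that a given vertex is the end of a critical open path of length $k$.*

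PROOF. We use a recursion in the manner of [13]. Let $b_n=n\theta_n(p_c)$. For any $\lambda>0$,
$$\theta_{2n}(p_c)\le\mathbb E\min(1,b_n|\xi_n|/n)\le2\max(1,b_n/\lambda)\,\mathbb E[1-e^{-\lambda|\xi_n|/n}].$$
By Proposition 3.1, $n$ times the last expectation tends to $\mu\lambda/(1+\rho\lambda)<\mu/\rho$. With $\lambda=8\mu/\rho$ we get $b_{2n}\le\frac12\max(\lambda,b_n)$ for large $n$. Monotonicity of $\theta_k$ gives the first claim.

The reversed model has step set $S^{-1}$ and two-point function $\check\tau_k$. At the parameter $p_c$ it satisfies (T) and the conclusions of Lemma 2.2. We have used nothing else about $p_c$, so the same bound holds for it. □

In particular, $\theta(p)\le C(p-p_c)$. For $p\in(p_c,1)$, we use the notation
$$\varepsilon=p-p_c,\qquad m=\lceil1/\varepsilon\rceil,\qquad p'=\min(1,p_c+2\varepsilon),\qquad\kappa(B)=\mu_m(B)/m.\tag{3.4}$$

**PROPOSITION 3.3.** *For every finite subset $B$ of a generation,*
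$$\mathbb P(B\cap J_p=\varnothing)\le\exp\big[-c\min\big(\kappa(B),\sqrt{\kappa(B)}\big)\big].$$

PROOF. Explore $K_p(B)$, and follow the critical conditional expectation of the capacity of the next generation. This process starts at $H(B)$ and ends at $0$ on extinction. Its increments are $(\omega_e-p_c)d$ with predictable $d\in[0,1]$. By Hoeffding's lemma, the exponential of $-8\varepsilon$ times the process is a supermartingale. Hence $\mathbb P(B\cap J_p=\varnothing)\le e^{-8\varepsilon H(B)}$.

It remains to bound $H(B)$ from below. Choose $s\in[0,m]$ maximizing $(s+1)\mu_s(B)$, and put $h=\mu_s(B)$. We estimate $\mathbb E\mathcal E_{\{1\}}(\xi_s^B)$. Pairs whose paths meet at a height $u\ge s/2$ contribute at most
$$\sum_{s/2\le u\le s}\mu_u(B)\gamma_{s-u}\le Ch.$$
Let $P(x,y)$ be the probability that $x$ and $y$ are reached by paths that do not meet at these heights. By BK and Lemma 3.2, $P(x,y)\le C\,\mathbb P(x\in\xi_s^B)/(s+1)$. Thus (2.2) and Lemma 2.1 give
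$$\sum_{x,y}P(x,y)g(x,y)^2\le\frac{Ch}{s+1},\qquad\sum_{x,y}P(x,y)\le h\big(h+C(s+1)\big).$$
By Cauchy–Schwarz, $\mathbb E\mathcal E_{\{1\}}(\xi_s^B)\le Rh$, where $R=C(1+h/(s+1))^{1/2}\ge1$.

By (2.6), $H(A)\ge|A|-\mathcal E_{\{1\}}(A)$. Apply this to the subset of $\xi_s^B$ in which each point is kept independently with probability $1/(2R)$. Since $H$ is increasing and harmonic,
$$H(B)\ge\frac h{4R}\ge c\min\big(h,\sqrt{(s+1)h}\big)\ge cm\min\big(\kappa(B),\sqrt{\kappa(B)}\big).\qquad\square$$

Put $\varepsilon_0=(1-p_c)/4$. We write $\psi(k)$ for a function of the form $Ce^{-c\sqrt{\log k}}$, with constants that may change.

**LEMMA 3.4.** *Let $\varepsilon\le\varepsilon_0$, $q\in\{p,p'\}$ and $k\ge2$. For every $B$, the probability that generation $km$ of $K_q(B\times\{0\})$ is nonempty and misses $J_p$ is at most $\psi(k)$. For a singleton it is at most $\psi(k)/m$.*

PROOF. By Harris' and Jensen's inequalities and Lemma 3.2,
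$$\mathbb P(\xi_{2m}^{B,q}=\varnothing)\ge\mathbb E(1-\theta_m(q))^{|\xi_m^{B,q}|}\ge e^{-C\kappa(B)}.$$
Inspect the cluster every $2m$ generations. If one generation meets $J_p$, so do all later ones. At the first inspection with $\kappa>R$, apply Proposition 3.3. At each earlier inspection, apply the last display. For $R\ge1$ this bounds the probability by $e^{-c\sqrt R}+(1-e^{-CR})^{\lfloor k/2\rfloor}$. For large $k$, take $R=(\log k)/(2C)$.

For a singleton, apply the result from generation $m$ on, and use $\theta_m(q)\le C/m$. □

### 3.3. *Finite clusters.*

For $\ell>0$, define
$$\mathcal K_\ell f(t,x)=\mathsf E_{t,x}\int_t^\infty\ell\exp\Big[-\int_t^s\big(\ell+2w_\ell(u,W_u)\big)\,du\Big]f(s,W_s)\,ds.$$
For $\varphi=0$ this is a probability kernel.

**PROPOSITION 3.5.** *Fix $\ell>0$ and let $p=p_n(\ell)$. Then $n\theta(p)\to\mu\ell/\rho$. Let $v_n$ be admissible with $\bar v_n\to z$, and let $K=K_p(v_n)$. For continuous $f\ge0$ of compact support,*
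$$\frac1n\mathbb E\Big[e^{-\varphi_n(K)}\sum_{v\in K}f(\bar v);\,|K|<\infty\Big]\to\frac\mu\ell\,\mathcal K_\ell f(z).$$

PROOF. Write $z=(t,x)$. For large $M$, let $Z$ be the volume of $K$ at height $\lfloor Mn\rfloor$, divided by $\rho n$. Add to $\varphi$ the constant function $\ell$ at time $M$. On $[0,M]$, the solution of (1.2) for the new test function and the parameter $-\ell$ is $\ell+w_\ell$. So
$$n\mathbb E[1-e^{-\varphi_n(K)-\ell Z}]\to\frac\mu\rho(\ell+w_\ell(z)).$$
Moreover,
$$n\mathbb E\big|e^{-\ell Z}-1_{\{|K|<\infty\}}\big|\le n\mathbb P(Z>0,|K|<\infty)+\rho n\theta(p)\cdot n\mathbb E[Ze^{-\ell Z}].$$
The first term is small for large $M$, by Lemma 3.4. In the second, $n\theta(p)\le C$. Differentiating the convergent concave functions $\lambda\mapsto n\mathbb E[1-e^{-\lambda Z}]$ at $\ell$ gives $n\mathbb E[Ze^{-\ell Z}]\to(\mu/\rho)e^{-\ell(M-t)}$.

Let $M\to\infty$. The case $\varphi=0$ gives the first claim, and then
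$$n\mathbb E[1-e^{-\varphi_n(K)};|K|<\infty]\to\frac\mu\rho w_\ell(z).$$
Replace $f_0$ by $f_0+\lambda f$ and differentiate at $\lambda=0$. This is permitted because Lemma 2.1 bounds the second derivatives uniformly in $n$. By the Feynman–Kac formula, the derivative of $w_\ell$ is $\mathcal K_\ell f/\ell$. □

## 4. The invasion before it reaches a given level.

Section 4.1 records the structure that replaces the independent branches of the tree. Section 4.2 bounds moments, and Section 4.3 shows that the early invasion is negligible. A superscript $D$ means that the vertex set $D$ has been deleted from the graph. Thus $\theta_p^D(v)=\mathbb P(|K_p^D(v)|=\infty)$.

### 4.1. *Structure of the invasion.*

Let $\mathcal F_n$ be generated by the weights of the edges below height $n$. Running the invasion on these edges alone orders the vertices at height $n$ that are reachable from $o$. We call this $\mathcal F_n$-measurable ordering the *list* at height $n$. Since no edge leads downward, the true invasion visits height $n$ in the order of the list.

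Let $I_n$ be the invaded set when height $n$ is first reached. It is $\mathcal F_n$-measurable. The invasion takes no edge heavier than $p$ while a $p$-open edge is available. Hence
$$K_p(I_t)=K_p(I_n)\quad\text{if }K_p(I_n)\text{ reaches height }t\ge n.\tag{4.1}$$
For the same reason, generation $n$ of $K_p(I_n)$ is an initial segment of the list.

Let $p>p_c$. The first height $t$ not reached by $K_p(I_n)$ is a stopping time. When it is finite, the top vertex of $I_t$ lies in $J_p$ with conditional probability $\theta(p)$. So
$$N_p=\min\{n:|K_p(I_n)|=\infty\}$$
is almost surely finite, and only finitely many invaded edges are heavier than $p$.

Call $v$ a *$p$-start* if $v=o$ or $v$ is invaded through an edge heavier than $p$. Let $y_p$ be the last $p$-start, and let $A_p$ be the set invaded before it. This cut at the first contact with $J_p$ is also used in [5, 12]. No $p$-open edge leaves $A_p$, so $A_p\cap J_p=\varnothing$. The heights in $A_p$ are less than $N_p$, and $\|y_p\|\le N_p$.

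The event $E(D,v)$ that $v$ is a $p$-start preceded by the set $D$ depends only on edges with tail in $D$. Such a start is the last one exactly when $K_p^D(v)$ is infinite. Therefore
$$\mathbb P(A_p=D,\,y_p=v)=\mathbb P(E(D,v))\,\theta_p^D(v).\tag{4.2}$$
Given this event, $\mathcal C\setminus D$ has the law of $\mathcal C^D(v)$ conditioned on $|K_p^D(v)|=\infty$.

### 4.2. *Moment bounds.*

**LEMMA 4.1.** *Let $A_p[n]$ count the vertices of $A_p$ at height $n$. For all $k\ge1$, $n\ge0$ and $p>p_c$,*
$$\|A_p[n]\|_{L^k}\le\frac{C_k}{p-p_c},\qquad\|\mathcal C[n]\|_{L^k}\le C_k(n+1).$$

PROOF. We first show that if $q>p_c$ and $(q-p_c)s\le4$, then
$$\big\|(\mathcal C[n]-A_q[n])\,1_{\{\|y_q\|\ge n-s\}}\big\|_{L^k}\le C_k(s+1).\tag{4.3}$$
We may assume $\|y_q\|\le n$. Condition on $A_q$, on $y_q$ and on the weights above height $n$. By (4.2), the remaining edges off $A_q$ are conditioned only on a $q$-open connection from $y_q$ to a given set at height $n$. Condition further on the first open path $\pi$. As in Lemma 2.1, the count is dominated by $Z(\pi)$, and that lemma gives (4.3).

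Now use the notation (3.4). We claim that $\|A_p[n]-A_{p'}[n]\|_{L^k}\le C_km$. By (4.3), it suffices to consider the event $\|y_{p'}\|<n-m$. On this event, each vertex counted is reached by a $p'$-open path from generation $n-m$ of $A_p$. That generation, $B$, is an initial segment of the list and misses $J_p$.

Let $B_i$ be the shortest initial segment with $\kappa(B_i)\ge i$, or the whole list if there is none. It is $\mathcal F_{n-m}$-measurable, and $\kappa(B_i)\le i+C$. If $\lfloor\kappa(B)\rfloor=i$, then $B_i\subset B\subset B_{i+1}$ and $\kappa(B_i)\ge i$. Proposition 3.3, Lemma 2.1 and Cauchy–Schwarz now bound the $k$th moment by
$$\sum_{i\ge0}C_k\big((i+1)m\big)^ke^{-c\sqrt i}\le C_k'm^k.$$
This proves the claim. Summing it over the levels $\min(1,p_c+2^j\varepsilon)$, with $A_1=\varnothing$, gives the first bound. The second follows from the first and (4.3), with $s=n$ and $q=p_c+\varepsilon_0/(n+1)$. □

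### 4.3. *Tightness.*

**LEMMA 4.2.** *For $\varepsilon\le\varepsilon_0$, $n\ge0$ and $k\ge2$, we have $\mathbb P(N_{p'}\le n,\ N_p>n+km)\le\psi(k)$.*

PROOF. Let $\Omega=\{N_{p'}\le n\}$, and let $m'=(k_0+1)m$ for a large constant $k_0$. We first show that, for $t\ge n$,
$$\mathbb P(\Omega,\ N_p\le t+m'\mid\mathcal F_t)\ge c\,\mathbb P(\Omega\mid\mathcal F_t).\tag{4.4}$$

Condition on $\mathcal F_t$, and let $B$ be generation $t$ of $K_{p'}(I_n)$. We may assume $B\ne\varnothing$. By (4.1), $B$ is an initial segment of the list, and $\Omega=\{B\cap J_{p'}\ne\varnothing\}$. Let $B'$ be the shortest initial segment of $B$ with $\kappa\ge1$, or $B$ itself if there is none. Then $\kappa(B')\le C$, and Lemma 3.2 gives $\mathbb P(\Omega\mid\mathcal F_t)\le C\kappa(B')$.

Call a vertex at height $t+m$ *bad* if its $p'$-cluster reaches height $t+m'$ but misses $J_p$ there. Let $E$ be the event that $K_{p'}(B')$ reaches height $t+m'$ and contains no bad vertex. By Proposition 3.3 and Lemma 3.4, for large $k_0$,
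$$\mathbb P(E\mid\mathcal F_t)\ge c\kappa(B')-C\kappa(B')\psi(k_0)\ge c'\kappa(B').$$

On $E$, let $x$ be the first vertex of $B'$ whose $p'$-cluster reaches height $t+m'$. There is a $p'$-open path of length $m'$ from $x$ to $J_p$. The event $E$, the vertex $x$ and a choice of this path are determined by the $p'$-states below height $t+m'$ and the weights above it. Given these, the path is $p$-open with probability $(p/p')^{m'}\ge c$. In that case $x\in J_p$, and $\Omega$ holds.

The invasion then first reaches height $t+m'$ along a $p'$-open path from a vertex at height $t$. This vertex cannot precede $x$ in the list. So $x\in I_{t+m'}$, which gives $N_p\le t+m'$ and proves (4.4).

Put $T_0=n$. Let $T_{i+1}$ be the first height not reached by $K_p(I_{T_i+m'})$, or $\infty$ if there is none. These are stopping times, and (4.4) gives $\mathbb P(\Omega,T_i<\infty)\le(1-c)^i$. Lemma 3.4 gives
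$$\mathbb P(T_i+m'+lm<T_{i+1}<\infty)\le\psi(l).$$
Hence
$$\mathbb P\big(\Omega,\ N_p>n+i(m'+lm)\big)\le(1-c)^i+i\psi(l).$$
For large $k$, take $i=\lceil\sqrt{\log k}\rceil$ and $l=\lfloor\sqrt k\rfloor$. □

Under (CLT), write $|v|$ for the Euclidean norm of the spatial coordinate of $v$.

**PROPOSITION 4.3.** *As $\varepsilon=p-p_c\downarrow0$, the random variables*
$$\varepsilon N_p,\qquad\varepsilon^2|A_p|,\qquad\theta(p)/\theta_p^{A_p}(y_p)$$
*are tight. Under (CLT), so is $\sqrt\varepsilon\,|y_p|$.*

PROOF. Let $q_j=\min(1,p_c+2^j\varepsilon)$, and let $j_*$ be the first index with $q_j=1$. For $t\ge2$, put
$$m_j=\lceil2^{-j}/\varepsilon\rceil,\qquad k_j=\lceil t2^{j/4}\rceil,\qquad n_j=\sum_{j\le i<j_*}k_im_i\le Ck_jm_j.$$

*Height and volume.* Let $E_t$ be the event that $N_{q_j}\le n_j$ for all $j\le j_*$. By Lemma 4.2,
$$\mathbb P(E_t^c)\le\mathbb P(N_{p_c+\varepsilon_0}>t)+\sum_{j\ge0}\psi(k_j).$$
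This tends to zero as $t\to\infty$, uniformly in $p$. On $E_t$ we have $N_p\le Ctm$. Lemma 4.1 then gives $\mathbb E[|A_p|;E_t]\le Ctm^2$.

*No trapping.* Suppose an edge $e$ is invaded with weight $u$. If its weight is raised, the invasion is unchanged up to that step, and the tail of $e$ lies in $A_u$. Hence, as in [5, Lemma 4.1],
$$(1-u)\,\mathbb P(e\text{ is invaded}\mid U_e=u)\le\mathbb P(\text{the tail of }e\text{ lies in }A_u).$$
Consider the invaded edges with weight in $(q_j,q_{j+1}]$ and tail below height $n_j$. When $2^j\varepsilon\le\varepsilon_0$, the last display and Lemma 4.1 bound their expected number by $Cn_j$. For the other $j$, Lemma 4.1 alone gives this bound.

On $E_t$, every $p$-start other than $o$ is the head of one of these edges. Whether a start is of this kind depends only on edges out of the set that precedes it. So, as in (4.2),
$$\mathbb P\big(E_t,\ \theta_p^{A_p}(y_p)\le\delta\theta(p)\big)\le\Big(1+C\sum_jn_j\Big)\delta\theta(p)\le Ct\delta.$$

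*Position.* Let $(\pi_n)$ be an infinite path from $o$ in the invasion tree. For every $q>p_c$, it passes through $y_q$ and is $q$-open afterwards. Split $[n_{j+1},n_j]$ into $k_j$ blocks of length $m_j$. On $E_t$, the path is $q_{j+1}$-open from height $n_{j+1}$ on.

Consider a block starting at height $n$, and the first $R$ vertices of the list at that height. The probability that one of them has a $q_{j+1}$-open path of length $m_j$ to $J_{q_{j+1}}$, with displacement exceeding $h$, is at most
$$CR\,\frac{m_j}{h^2}\,\theta(q_{j+1})\le\frac{CR}{h^2}.$$
By Lemma 4.1, $\mathbb P(\mathcal C[n]>R)\le C(n_j/R)^3$. Take $h=\lambda\sqrt{n_j}$ and $R=\lceil\sqrt\lambda\,n_j\rceil$ with $\lambda\ge1$. Both bounds are then $O(\lambda^{-3/2})$. So the displacement of $\pi$ over the block, restricted to $E_t$, has mean at most $C\sqrt{n_j}$. Therefore
$$\mathbb E[|\pi_{n_0}|;E_t]\le C\sum_jk_j\sqrt{n_j}\le Ct^{3/2}\sqrt m\sum_j2^{-j/8}.$$

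Finally, condition on $(A_p,y_p)$, with $\|y_p\|\le n_0$ and $\theta_p^{A_p}(y_p)\ge\delta\theta(p)$. The vertex $\pi_{n_0}$ lies in $K_p^{A_p}(y_p)\cap J_p$. By (4.2), (2.1) and (CLT), it is farther than $\lambda\sqrt m$ from $y_p$ with probability at most $C_t/(\delta\lambda^2)$. □

## 5. The chain of ponds.

Section 5.1 shows that the past acts on the future of the invasion only through a normalizing factor. Section 5.2 finds the law of one pond, and Section 5.3 iterates it. On the tree, where the corresponding independence is exact, the pond decomposition underlies [4].

Fix $\varphi$. For $\ell>0$ and $q=p_n(\ell)$, put
$$Y^D(v)=e^{-\varphi_n(\mathcal C^D(v))}1_{\{|K_q^D(v)|=\infty\}},\qquad Y=Y^\varnothing,\qquad u_n(\ell,v)=\frac{\mathbb EY(v)}{\theta(q)}.$$

### 5.1. *Deleting the past.*

For $v\notin D$, let $h_r(v,D)\in[0,1]$ be the expected capacity of generation $\|v\|+r$ of $K_{p_c}^D(v)$.

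**LEMMA 5.1.** *Fix $\ell>0$. Let $v=v_n$ be admissible, and let $D=D_n$ be sets not containing $v$.*

(a) *If $1\le r=r_n=o(n)$, then*
$$|\mathbb EY^D(v)-h_r(v,D)\mathbb EY(v)|\le o(1/n)+\frac Cn\sum_{z\in D,\ \|z\|>\|v\|+r}\tau_q(v,z).$$

(b) *If $D$ has $O(n^2)$ vertices, all of height $O(n)$, then $\mathbb EY^D(v)=\theta_q^D(v)u_n(\ell,v)+o(1/n)$.*

PROOF. We measure heights from $v$, and use the following observation. Suppose $K_q^D(v)$ is infinite, and $V$ is a finite set such that every $q$-open edge leaving $V$ ends in $D$. Then
$$\mathcal C^{D\cup V}(v)=\mathcal C^D(v)\setminus V.\tag{5.1}$$
Indeed, only $q$-open edges are invaded, so visiting $V$ does not affect the order in which the other vertices are visited.

*Step 1: Restoring the high part of $D$.* Let $D'$ be the part of $D$ at heights at most $r$, and let $B=D\cap K_q^{D'}(v)$. If $B$ misses $J_q$, the indicators in $Y^D(v)$ and $Y^{D'}(v)$ agree. When both equal one, (5.1) shows that the two invasions agree outside $K_q^{D'}(B)$. Hence
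$$|Y^D(v)-Y^{D'}(v)|\le\sum_{z\in B}\big(1_{\{z\in J_q\}}+\varphi_n(K_q(z))\big).$$
The mean of the right side is at most $(C/n)\sum_{z\in D\setminus D'}\tau_q(v,z)$. So in proving (a) we may assume $D=D'$.

*Step 2: A single ancestor.* Let $\xi$ be generation $r$ of $K^D_{p_c}(v)$. We claim that
$$\mathbb E\Big|Y^D(v)-\max_{x\in\xi}Y(x)\Big|=o(1/n),\tag{5.2}$$
where an empty maximum is zero.

Put $s=\lceil\sqrt{rn}\rceil$ and $n'=\lfloor\delta n\rfloor$, with $\delta$ so small that no height $\lfloor nt_i\rfloor$ lies within $n'$ generations above $v$. Let $\mathcal P$ be the union of the $q$-open paths from $v$ to height $n'$. We exclude two events.

First, an edge of $\mathcal P$ below height $s$ has weight above $p_c$ with probability at most
$$Cs(q-p_c)\theta_{n'-s}(q)=o(1/n).$$

Second, $\mathcal P$ may contain two vertex-disjoint paths from height $r$ to height $s$. By BK and Lemma 3.2, two given vertices $x,y$ at height $s$ both reach height $n'$ with probability at most
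$$C_\delta\big(n^{-2}+g(x,y)/n\big).\tag{5.3}$$
To see this, distinguish whether their paths meet in the first half of the way. Summing over $x$, $y$ and a branch point at height at most $r$, we bound the probability of the second event by
$$C_\delta\sum_{u\le r}\big(n^{-2}+\gamma_{s-u}/n\big)=o(1/n).$$

Suppose neither event occurs and $\mathcal P\ne\varnothing$. By Menger's theorem, one vertex $z$ with height in $[r,s]$ lies on every $q$-open path from $v$ to height $n'$. Also, $K_q^D(v)$ is infinite exactly when $\xi$ meets $J_q$.

In that case, consider the invasion from $v$ off $D$, or from any $x\in\xi\cap J_q$. By (5.1) we may delete the vertices of $K_q(v)\setminus\mathcal P$ below height $n'$. All remaining $q$-open edges that the invasion can reach below $z$ are $p_c$-open. The invasion exhausts its finite critical cluster before it takes a heavier edge. From then on it coincides with the invasion from $z$.

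All these invasions therefore agree outside the part of $K_q(v)$ below height $n'$. That part has expected $\varphi_n$-mass at most $C\delta/n$. Letting $\delta\downarrow0$ proves (5.2).

*Step 3: Harmonicity.* For a set $B$ at height $r+t$, put $F_{n,t}(B)=n\mathbb E\max_{x\in B}Y(x)$. Its first differences are at most $n\theta(q)\le C$. As in (5.3), its second differences are bounded by
$$n\mathbb P(x,y\in J_q)\le C\big(g(x,y)+1/n\big).$$
A spatial translation by $o(\sqrt n)$ changes $F_{n,t}(B)$ by $o(1)$ for fixed $B$, by uniform continuity of $\varphi$. By (5.2) with $r=1$ and $D=\varnothing$, we have $F_{n,t}-QF_{n,t+1}\to0$. So Lemma 2.4 applies, uniformly in the spatial position.

Let $x_0$ be the position of $v$, and apply (2.5) to $F_{n,0}-F_{n,0}(x_0)H$ on the set $\xi$. By (CLT), the expected number of points of $\xi$ farther than $\delta\sqrt n$ from $x_0$ tends to zero. So the first sum in (2.5) tends to zero in mean. The second has mean at most $C\mathbb E\mathcal E_\Lambda(\xi_r)+C\mathbb E|\xi_r|^2/n$. This is small by (2.4), Lemma 2.1 and $r=o(n)$.

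Together with (5.2), this gives $n\mathbb EY^D(v)=F_{n,0}(x_0)h_r(v,D)+o(1)$. Comparison with $D=\varnothing$, where $h_r=1$, proves (a).

For (b), the first bound in (2.2) lets us choose $r=o(n)$ with $n^2\sup_{k>r}\|\tau_k\|_\infty\to0$. Apply (a) with this $r$, once to $\varphi$ and once to $\varphi=0$. □

### 5.2. *The first pond.*

Since $\theta(p_c)=0$, the invasion from $v$ uses an edge heavier than $p_c$. By Section 4.1, it therefore has a heaviest edge, the *outlet*. The set invaded before the outlet is the *pond*. The outlet has weight at most $p$ exactly when $v\in J_p$.

Let $e$ be an edge leaving a finite set $D$, with head $y_e$. The probability that the pond is $D$ and the outlet is $e$, with weight in $dq$, equals
$$\frac{\mathbb P(K_q(v)=D)}{1-q}\,\theta_q^D(y_e)\,dq.$$
The invasion then continues as $\mathcal C^D(y_e)$ conditioned on $|K_q^D(y_e)|=\infty$. Write $\bar Y^D=\mathbb EY^D$. We obtain the exact recursion
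$$\frac{\rho n}\mu\,\theta(p_n(\ell))\,u_n(\ell,v)=\int_0^\ell\frac{\rho\,d\ell'}{a\mu(1-q)}\,\mathbb E\Big[e^{-\varphi_n(K)}\sum_{e\text{ leaving }K}\bar Y^K(y_e);\,|K|<\infty\Big].\tag{5.4}$$
In the integrand, $q=p_n(\ell')$ and $K=K_q(v)$.

We will need to discard large clusters. For fixed $\ell'$, let $V$ be the volume of $K$ up to a fixed multiple of $n$ in height. Lemma 2.1 gives $\mathbb EV^2\le Cn^3$. Let $E$ be the event that $K$ is finite but has height above $Mn$ or volume above $M'n^2$. By Lemma 3.4 and Markov's inequality, $\limsup_nn\mathbb P(E)$ is small if first $M$ and then $M'$ is large. By Cauchy–Schwarz,
$$\lim_{M\to\infty}\limsup_{M'\to\infty}\limsup_{n\to\infty}\ n^{-1}\mathbb E[V;E]=0.\tag{5.5}$$

**LEMMA 5.2.** *Fix $\ell>0$. Let $v_n$ be admissible with $\bar v_n\to z$, and put $q=p_n(\ell)$ and $K=K_q(v_n)$. For continuous $f\ge0$ of compact support,*
$$\frac\rho{a\mu(1-q)}\,\mathbb E\Big[e^{-\varphi_n(K)}\sum_{e\text{ leaving }K}\theta_q^K(y_e)f(\bar y_e);\,|K|<\infty\Big]\to\mathcal K_\ell f(z).$$

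PROOF. We replace $\theta_q^K(y_e)$ by $\theta(q)h_r(y_e,K)$ for a large fixed $r$, using Lemma 5.1(a) with $\varphi=0$. By (5.5), we need only estimate the error when $K$ has height at most $Mn$. It is then at most
$$o(1)+\frac{C_M}n\,\mathbb E\sum_{\substack{x,y\in K\\ \|x\|+r<\|y\|\le Mn}}\tau(x,y)\le o(1)+C_M\sum_{\|y\|>\|x\|+r}\tau(o,x)\tau(x,y)\tau(o,y).$$
Here we applied BK at the last common vertex of the paths to $x$ and $y$. By (T), the last sum vanishes as $r\to\infty$.

The sum of $h_r(y_e,K)$ over the edges that leave $K$ from a given vertex is a local observable. Call its $\nu$-value $\nu_r\in[0,\sigma]$, and let $\nu_*$ be a subsequential limit. By (2.8) and Proposition 3.5, the expression in the lemma converges to $c_*\mathcal K_\ell f(z)$, where
$$c_*=\frac{\nu_*}{(1-p_c)\alpha}.$$

It remains to show that $c_*=1$. Take $\varphi=0$ in (5.4). The left side tends to $\ell$, so Fatou's lemma and $f\uparrow1$ give $c_*\le1$.

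For the converse, $H$ is harmonic and subadditive. So for $y\notin A$ in the same generation,
$$\nabla_yH(A)\le\mathbb EH\big(\xi_r^{A\cup\{y\}}\setminus\xi_r^A\big)=\mathbb E\,h_r(y,K_{p_c}(A)).$$
Apply this with $A=\xi_{t+1}$, and sum over the edges $e$ out of $\xi_t$. The gradient vanishes when $e$ is open. Thus
$$\mu\nu_r\ge(1-p_c)\limsup_t\mathbb E\sum_e\nabla_{y_e}H(\xi^e)\ge(1-p_c)(\mu\alpha_\Lambda-C\delta_\Lambda),$$
by (2.4) and (2.6). Letting $\Lambda\uparrow G$ gives $c_*\ge1$. □

### 5.3. *Iteration.*

Let $L^\ell$ be the process $L$ seen from the first time it drops below $\ell$. It starts at a uniform point of $(0,\ell)$. From a value $y$, it jumps at rate $y$ to a uniform point of $(0,y)$.

**PROPOSITION 5.3.** *If $v_n$ is admissible and $\bar v_n\to z=(t,x)$, then*
$$u_n(\ell,v_n)\to u(\ell,z):=\mathbb E\,\mathsf E_z\exp\Big[-2\int_t^\infty w_{L^\ell(s-t)}(s,W_s)\,ds\Big].$$

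PROOF. Let $\underline u(\ell,z)$ and $\overline u(\ell,z)$ be the lower and upper limits of $u_n(\ell,v)$ as $n\to\infty$ and $\bar v\to z$. They are measurable, and lower and upper semicontinuous in $z$, respectively. Both equal $1$ after time $T$. Define
$$\mathcal Th(\ell,z)=\frac1\ell\int_0^\ell\mathcal K_{\ell'}[h(\ell',\cdot)](z)\,d\ell'.$$

Fix $\ell'$ and a continuous $f$ with $0\le f\le\underline u(\ell',\cdot)$, whose compact support avoids the times $t_i$. On this support, $u_n(\ell',y)\ge f(\bar y)-o(1)$ uniformly. By (5.5), Lemma 5.1(b) and Lemma 5.2, the lower limit of the integrand in (5.4) is at least $\mathcal K_{\ell'}f(z)$. The kernel gives no mass to the times $t_i$. Taking the supremum over $f$ and applying Fatou's lemma, we get $\underline u\ge\mathcal T\underline u$ away from these times.

Next subtract (5.4) from the same identity for $\varphi=0$. The summands become
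$$(1-e^{-\varphi_n(K)})\theta_q^K(y_e)+e^{-\varphi_n(K)}\big(\theta_q^K(y_e)-\bar Y^K(y_e)\big).$$
Both terms are nonnegative. The same argument gives $1-\overline u\ge(1-\mathcal T1)+\mathcal T(1-\overline u)$, that is, $\overline u\le\mathcal T\overline u$.

Hence $\mathcal T^k\underline u\le\underline u\le\overline u\le\mathcal T^k\overline u$. The operator $\mathcal T^k$ runs $(L^\ell,W)$ until the $k$th jump, with weight $\exp(-2\int w_{L^\ell})$. The jump times tend to infinity, since all rates are at most $\ell$. So both outer terms converge to $u$. □

## 6. Proofs of the main results.

PROOF OF THEOREM 1.1. The moment bound is Lemma 4.1.

Fix $\eta>0$, and let $p=p_n(\ell)$. By Proposition 4.3, there is an $R$, independent of $\ell$, such that for large $n$ the following hold with probability at least $1-\eta$:
$$N_p\le\frac{Rn}\ell,\qquad|A_p|\le\frac{Rn^2}{\ell^2},\qquad\theta_p^{A_p}(y_p)\ge\frac{\theta(p)}R,\qquad|y_p|\le R\sqrt{n/\ell}.$$
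The last condition is omitted when $d=0$. For large $\ell$ we have $R/\ell<t_1/2$, and then $\varphi_n(A_p)\le CR/\ell^2$ on this event. By (4.2), Lemma 5.1(b) and Proposition 5.3, uniformly on the same event,
$$\mathbb E[e^{-\varphi_n(\mathcal C\setminus A_p)}\mid A_p,y_p]=u(\ell,\bar y_p)+o(1).$$

As $\ell\to\infty$, the time at which $L$ drops below $\ell$ tends to zero. By bounded convergence, $u(\ell,z)$ tends to the right side of (1.3) as $\ell\to\infty$ and $z\to(0,0)$. Thus
$$\lim_{\ell\to\infty}\limsup_{n\to\infty}\mathbb E\Big|\mathbb E[e^{-\varphi_n(\mathcal C)}\mid A_p,y_p]-\mathbb Ee^{-\varphi(X)}\Big|=0.\tag{6.1}$$
In particular the Laplace functionals converge, which proves the theorem. □

PROOF OF COROLLARY 1.2. By Theorem 1.1 and its moment bound, the mixed moments of $X^n$ converge to those of $X$. Given $L$, we compute the latter from the Poisson moment formula and the moment formula for super-Brownian motion [14].

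The result is an integral over $\mathcal S$ and over the point $y\in\mathcal S$ at which the spine $W$ leaves it. The point $y$ and each of the $r-2$ branch points carry a factor $2$. Each segment carries its Gaussian factor. A subtree of length $l$ attached to the path from $o$ to $y$ at height $h$ carries the factor $e^{-lL(h)}$.

Suppose $y$ lies at distance $s$ above $v_-$ on the segment to $v$. By [3, (4.8)–(4.9)] and the scale invariance of $L$, the product of the last factors has mean
$$\frac{s+m_{v_-}^v}{|\mathcal S|}\prod_{o<u<v}\frac{l_u+m_{u_-}^v}{m_u^v}.$$
Integrating over $s\in[0,l_v]$ and summing over $v$ gives $\Phi(\mathcal S)$. □

PROOF OF THEOREM 1.3. Take $d=0$. Theorem 1.1 gives the first limit, with $\Gamma=X_1$. For the second, use (6.1) with continuous $f_0$ approximating $\lambda1_{[0,1]}$. Lemma 4.1 controls the error, and we get $\widehat\Gamma=\int_0^1X_t\,dt$. That lemma also gives convergence of all moments.

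In the variable $1-t$, equation (1.2) becomes $w'=-\ell w-w^2$ with $w(0)=\lambda$ in the first case. It becomes $w'=\lambda-\ell w-w^2$ with $w(0)=0$ in the second. Inserting the solutions into (1.3) gives the stated transforms. □

PROOF OF THEOREM 1.4. Let $\Gamma_n$ be the volume of a cluster at height $n$, divided by $\rho n$. Let $E$ be an event determined by the vertex set up to a fixed height $s$.

Since $\theta(p_c)=0$, we have $N_p\to\infty$ as $p\downarrow p_c$. As $I_k\subset A_p$ for $k<N_p$, it follows that $A_p\uparrow\mathcal C$. So $E$ can be read from $A_{p_n(\ell)}$ with probability tending to one, and (6.1) gives
$$\mathbb E[1_Ee^{-\lambda\Gamma_n}]\to\mathbb P(E)\,\mathbb Ee^{-\lambda\Gamma}.\tag{6.2}$$

By Lemma 2.5, the IIC up to height $n$ has density $H(\xi_n)$ with respect to critical percolation, and $H(\xi_n)-|\xi_n|/\mu\to0$ in $L^1$. For the critical cluster, Proposition 3.1 gives
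$$n\mathbb E[1-e^{-\lambda\Gamma_n}\mid\xi_s=A]\to\frac\mu\rho H(A)\frac\lambda{1+\lambda}.$$
Differentiating these concave functions of $\lambda$, we obtain
$$\mathbb E_\infty[1_Ee^{-\lambda\Gamma_n}]\to\mathbb P_\infty(E)(1+\lambda)^{-2}.\tag{6.3}$$

Suppose the two laws were not mutually singular. Then some probability measure would be absolutely continuous with respect to both. Approximate its two densities in $L^1$ by cylinder functions. Then (6.2) and (6.3) give $\mathbb Ee^{-\lambda\Gamma}=(1+\lambda)^{-2}$ for all $\lambda>0$. This would make $\mathbb E\Gamma=2$, whereas $\mathbb E\Gamma=1$. □

## REFERENCES

[1] ADDARIO-BERRY, L., GRIFFITHS, S. and KANG, R. J. (2012). Invasion percolation on the Poisson-weighted infinite tree. *Ann. Appl. Probab.* **22** 931–970.

[2] AIZENMAN, M. and NEWMAN, C. M. (1984). Tree graph inequalities and critical behavior in percolation models. *J. Statist. Phys.* **36** 107–143.

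[3] ANGEL, O., GOODMAN, J., DEN HOLLANDER, F. and SLADE, G. (2008). Invasion percolation on regular trees. *Ann. Probab.* **36** 420–466.

[4] ANGEL, O., GOODMAN, J. and MERLE, M. (2013). Scaling limit of the invasion percolation cluster on a regular tree. *Ann. Probab.* **41** 229–261.

[5] BAI, T., GU, C. and PERES, Y. (2026). The minimal spanning forest is disconnected in high dimensions. arXiv:2612.09960.

[6] DAMRON, M., SAPOZHNIKOV, A. and VÁGVÖLGYI, B. (2009). Relations between invasion percolation and critical percolation in two dimensions. *Ann. Probab.* **37** 2297–2331.

[7] GÜNDLACH, R. and VAN DER HOFSTAD, R. (2024). Invasion percolation on power-law branching processes. *Ann. Appl. Probab.* **34**.

[8] VAN DER HOFSTAD, R. (2006). Infinite canonical super-Brownian motion and scaling limits. *Comm. Math. Phys.* **265** 547–583.

[9] VAN DER HOFSTAD, R., DEN HOLLANDER, F. and SLADE, G. (2002). Construction of the incipient infinite cluster for spread-out oriented percolation above 4+1 dimensions. *Comm. Math. Phys.* **231** 435–461.

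[10] VAN DER HOFSTAD, R., DEN HOLLANDER, F. and SLADE, G. (2007). The survival probability for critical spread-out oriented percolation above 4+1 dimensions. I. Induction. *Probab. Theory Related Fields* **138** 363–389.

[11] VAN DER HOFSTAD, R. and SLADE, G. (2003). Convergence of critical oriented percolation to super-Brownian motion above 4+1 dimensions. *Ann. Inst. H. Poincaré Probab. Statist.* **39** 413–485.

[12] JÁRAI, A. A. (2003). Invasion percolation and the incipient infinite cluster in 2D. *Comm. Math. Phys.* **236** 311–334.

[13] KOZMA, G. and NACHMIAS, A. (2009). The Alexander–Orbach conjecture holds in high dimensions. *Invent. Math.* **178** 635–654.

[14] LE GALL, J.-F. (1999). *Spatial Branching Processes, Random Snakes and Partial Differential Equations.* Birkhäuser, Basel.

[15] MICHELEN, M., PEMANTLE, R. and ROSENBERG, J. (2019). Invasion percolation on Galton–Watson trees. *Electron. J. Probab.* **24**.

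[16] NGUYEN, B. G. and YANG, W.-S. (1993). Triangle condition for oriented percolation in high dimensions. *Ann. Probab.* **21** 1809–1844.

[17] SWART, J. M. (2009). The contact process seen from a typical infected site. *J. Theoret. Probab.* **22** 711–740.

[18] WILKINSON, D. and WILLEMSEN, J. F. (1983). Invasion percolation: a new form of percolation theory. *J. Phys. A* **16** 3365–3376.
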